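\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Convex polytopes up to diffeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $P\subset\R^d$ is a convex polytope then $P$ inherits a smooth structure from $\R^d$. When $P$ is {\it simple\/} this makes it a manifold with corners, and by work of Wiemeler and Davis its diffeomorphism type depends only on its face lattice.

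We classify {\it all\/} convex polytopes up to diffeomorphism. An isomorphism of face lattices is induced by a diffeomorphism if and only if it is induced by a linear map on the tangent cone at each vertex. The $C^1$, $C^\infty$ and real analytic classifications agree, and the diffeomorphism may be taken to be rational. We then prove that {\it simplicial\/} polytopes of dimension $d\ge 4$ are smoothly rigid: two of them are diffeomorphic if and only if they are projectively equivalent. This fails for $d=2,3$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

If $P\subset\R^d$ is a convex polytope, call a map $P\to\R^n$ {\it smooth\/} when it extends locally to a smooth map on open subsets of $\R^d$. This gives a notion of {\it diffeomorphism\/} of polytopes, which lies between the two classical equivalence relations:
\[
\text{projectively equivalent}\ \Longrightarrow\ \text{diffeomorphic}\ \Longrightarrow\ \text{combinatorially equivalent}.
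\]

A polytope is {\it simple\/} if each vertex lies in exactly $d$ facets, and then it is a manifold with corners. Whether combinatorially equivalent simple polytopes are diffeomorphic was asked in toric topology and in the study of Coxeter orbifolds, see \cite[\S 1]{Dav}. The answer is yes, by Wiemeler \cite[Cor.~5.3]{Wie} and Davis \cite[Cor.~1.3]{Dav}. Other polytopes, such as the icosahedron, are not manifolds with corners. Their diffeomorphism groups were studied by Gl\"ockner \cite{Glo}, but as far as we know the problem of deciding when two of them are diffeomorphic has remained open. We solve it here, proving:
\begin{itemize}
\item[(a)] Two polytopes are diffeomorphic if and only if there is a combinatorial equivalence between them which is a projective equivalence on every vertex figure (Theorem \ref{main}).
\item[(b)] Two simplicial polytopes of dimension at least $4$ are diffeomorphic if and only if they are projectively equivalent (Theorem \ref{rigid}).
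\end{itemize}
So diffeomorphism coincides with the weaker classical relation for simple polytopes, and from dimension $4$ onwards it coincides with the stronger one for their duals. Here is an outline of the paper.

\subsubsection*{Section \ref{s2}. Background on convex polytopes}

We write $P=\{x:\ell_i(x)\ge 0,\ i\in I\}$, with one affine function $\ell_i$ for each facet. A combinatorial equivalence $P\to P'$ is called {\it conical\/} if it is induced by a linear isomorphism of tangent cones at each vertex. No compatibility between different vertices is required. Every $C^1$ diffeomorphism induces a conical equivalence. We also recall how to build up $P$ from a vertex by adding faces in pairs.

\subsubsection*{Section \ref{s3}. Admissible maps}

Facets of a non-simple polytope need not have collars, so the usual gluing techniques for manifolds with corners do not apply. We keep track of the functions $\ell_i$ instead. A local diffeomorphism $\phi$ is {\it admissible\/} if $\ell_i'\circ\phi=u_i\ell_i$ for smooth $u_i>0$. These equations are preserved by convex combinations, and they force $\dd\phi$ to be invertible in the directions normal to each face. Hence admissible maps which agree on a union of faces can be glued by a partition of unity.

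\subsubsection*{Section \ref{s4}. Extending over the last facet}

A diffeomorphism of a sphere need not extend over the ball, so one cannot expect to extend maps freely from the boundary of a face to its interior. We show that there is no obstruction if one facet is left free. The proof uses the flow of a vector field which sweeps the polytope out through that facet.

\subsubsection*{Section \ref{s5}. The classification theorem}

We prove that every conical equivalence is induced by a diffeomorphism, which may be given by rational functions. The argument needs no facts about smooth structures on discs or diffeomorphisms of spheres. As a corollary, the Wiemeler--Davis theorem extends to polytopes with at most $d+1$ facets at each vertex, and for $d=3$ to no others.

\subsubsection*{Section \ref{s6}. Rigidity and moduli}

We prove (b). For a second class of polytopes, those with {\it irreducible edges}, we identify the polytopes diffeomorphic to $P$, modulo projective equivalence, with an open set in a Grassmannian. This set is a point exactly when $P$ is Minkowski indecomposable.

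\subsubsection*{Section \ref{s7}. Further generalizations}

We give two variations on the main theorem, and some questions we leave open.

\section{Background on convex polytopes}
\label{s2}

General references are Gr\"unbaum \cite{Gru} and Ziegler \cite{Zie}.

\subsection{Faces, tangent cones, and equivalences}

\begin{dfn}
A {\it $d$-polytope\/} $P\subset\R^d$, $d\ge 1$, is the convex hull of a finite set, with nonempty interior. Faces are nonempty, and include $P$. Faces of dimension $d-1$ and $d-2$ are {\it facets\/} and {\it ridges}. We write $F^\circ$ for the relative interior of a face $F$, and $\partial F=F\setminus F^\circ$. A vertex is {\it simple\/} if it lies in exactly $d$ facets, and $P$ is {\it simplicial\/} if all its facets are simplices.

Write $P_i$, $i\in I$, for the facets. Choose nonzero affine functions $\ell_i$ with $\ell_i\ge 0$ on $P$ and $\ell_i=0$ on $P_i$. They are unique up to positive factors. For a face $F$ set $I_F=\{i\in I:F\subseteq P_i\}$, and let $L_F$ be the span of the $\ell_i$ for $i\in I_F$. Then $L_F$ is the space of affine functions vanishing on $F$, and
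\[
F^\circ=\{x\in\R^d:\ell_i(x)=0\text{ for }i\in I_F,\ \ \ell_i(x)>0\text{ for }i\notin I_F\}.
\]
The {\it tangent cone\/} at $x\in F^\circ$ is $T_xP=\{\xi\in\R^d:\dd\ell_i(\xi)\ge 0,\ i\in I_F\}$. If $v$ is a vertex then $T_vP$ is the cone over the vertex figure at $v$.

Let $\lambda_i$ be the linear form on $\R^{d+1}$ with $\lambda_i(1,x)=\ell_i(x)$, and put
\[
V(P)=\{(\lambda_i(z))_{i\in I}:z\in\R^{d+1}\}\subseteq\R^I.
\]
This has dimension $d+1$, and is the annihilator of the space of linear relations among the $\ell_i$.
\end{dfn}

\begin{dfn}
\label{conical}
A {\it combinatorial equivalence\/} $\sigma:P\to P'$ of $d$-polytopes is an isomorphism $F\mapsto F'$ of face posets. We then index the facets $P_i'$ and the functions $\ell_i'$ of $P'$ by the same set $I$, so that $I_{F'}=I_F$. A map $f:P\to P'$ {\it induces\/} $\sigma$ if $f(F)=F'$ for all $F$.
\begin{itemize}
\item[(a)] We call $\sigma$ {\it projective\/} if it is induced by a projective transformation which is defined on all of $P$. Such a transformation comes from a linear isomorphism between the cones over $P$ and $P'$. So $\sigma$ is projective if and only if $V(P)=V(P')$ after multiplying the $\ell_i'$ by suitable positive constants.
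\item[(b)] We call $\sigma$ {\it conical\/} if for every vertex $v$ of $P$ there are an affine isomorphism $A_v:\R^d\to\R^d$ and constants $a_{v,i}>0$ with
\begin{equation}
\ell_i'\circ A_v=a_{v,i}\,\ell_i\qquad\text{for all }i\in I_v.
\label{eqA}
\end{equation}
\end{itemize}
In (b), a map $A_v$ exists for given $a_{v,i}$ exactly when the families $(a_{v,i}\ell_i)_{i\in I_v}$ and $(\ell_i')_{i\in I_v}$ satisfy the same linear relations. Geometrically, (b) says that there is a linear isomorphism $T_vP\to T_{v'}P'$ acting on faces by $\sigma$. That is, $\sigma$ is projective on each vertex figure.
\end{dfn}

\subsection{Diffeomorphisms of polytopes}

\begin{dfn}
For $r=1,2,\ldots,\infty$, a map $f:P\to\R^n$ is $C^r$ if near each point it is the restriction of a $C^r$ map on an open subset of $\R^d$. A {\it $C^r$ diffeomorphism\/} $P\to P'$ is a $C^r$ bijection with $C^r$ inverse. We omit $r$ when $r=\infty$.
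\end{dfn}

Here is the easy half of the classification. That diffeomorphisms preserve faces may be found in Gl\"ockner \cite[\S 5]{Glo}.

\begin{prop}
\label{easy}
Every $C^1$ diffeomorphism $f:P\to P'$ induces a conical combinatorial equivalence.
\end{prop}

\begin{proof}
As $P^\circ$ is dense in $P$, the derivative $\dd f_x$ is well defined for all $x\in P$, and it is invertible by the chain rule. If $\xi\in T_xP$ then $f(x+t\xi)\in P'$ for small $t\ge 0$, so $\dd f_x(\xi)\in T_{f(x)}P'$. Applying this to $f^{-1}$ as well gives $\dd f_x(T_xP)=T_{f(x)}P'$.

For $x\in F^\circ$, the largest linear subspace of $T_xP$ has dimension $\dim F$. Hence $f$ maps $\bigcup_{\dim F=k}F^\circ$ homeomorphically onto the corresponding subset of $P'$. The connected components of this set are the $F^\circ$, so taking closures shows that $f$ induces a combinatorial equivalence. For a vertex $v\in P_i$, the argument above shows that $\dd f_v$ maps $T_vP_i$ onto $T_{v'}P_i'$. Thus \eqref{eqA} holds for $A_v(x)=v'+\dd f_v(x-v)$.
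\end{proof}

\begin{ex}
Let $P,P'$ be pyramids over pentagons which are not projectively equivalent. Then $P,P'$ are combinatorially equivalent. They are not $C^1$ diffeomorphic, as their tangent cones at the apex are not isomorphic.
\end{ex}

\begin{rem}
The earlier work closest to this paper is as follows.
\begin{itemize}
\item[(i)] Wiemeler \cite[\S 5]{Wie} constructs diffeomorphisms of simple polytopes facet by facet along a line shelling, using collars and smoothing of corners. We take from him the idea of following a shelling.
\item[(ii)] Davis \cite{Dav} treats contractible manifolds with corners having contractible faces, by an obstruction theory based on the h-cobordism theorem. Both (i) and (ii) cover manifolds with corners which are not given as polytopes, and we do not.
\item[(iii)] Gl\"ockner \cite{Glo} shows that the diffeomorphism group of any polytope is a Lie group. Gl\"ockner, Grong and Schmeding \cite{GGS} study the boundary values of diffeomorphisms of simple polytopes.
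\end{itemize}
\end{rem}

\subsection{Shellings and expansions}

\begin{dfn}
A {\it subcomplex\/} of $P$ is a union of faces. Suppose that $K$ is a subcomplex, that $F$ is a face of positive dimension, and that $F\cap K$ is the union of all the facets of $F$ except one, say $G$. Then we call $K\cup F=K\amalg G^\circ\amalg F^\circ$ an {\it elementary expansion\/} of $K$. We say that $K$ {\it expands to\/} $L$ if $L$ is obtained from $K$ by finitely many elementary expansions.
\end{dfn}

The next lemma is well known.

\begin{lem}
\label{expand}
Every polytope $P$ has a vertex which expands to $P$.
\end{lem}

\begin{proof}
A {\it shelling\/} of $P$ is an ordering $F_1,\ldots,F_n$ of its facets such that either $d=1$, or for each $k\ge 2$ the set $F_k\cap(F_1\cup\cdots\cup F_{k-1})$ is the union of a nonempty initial segment of a shelling of $F_k$. Shellings exist by Bruggesser and Mani \cite{BrMa}, and the reverse of a shelling is a shelling \cite[Lem.~8.10]{Zie}.

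We claim that for any shelling and any $1\le j<n$, the subcomplex $K_j=F_1\cup\cdots\cup F_j$ expands to $P$. By definition $P$ is an elementary expansion of $K_{n-1}$, which settles the case $d=1$. Let $d\ge 2$ and $2\le k<n$. Using the reverse shelling, $F_k$ shares a ridge with a later facet. Each ridge lies in exactly two facets, so $F_k\cap K_{k-1}$ is not all of $\partial F_k$. By induction on $d$ it expands to $F_k$, and the same steps expand $K_{k-1}$ to $K_k$. This proves the claim. In particular $F_1$ expands to $P$, and the lemma follows by induction on $d$.
\end{proof}

\section{Admissible maps}
\label{s3}

In \S\ref{s3}--\S\ref{s4} we fix a combinatorial equivalence $\sigma:P\to P'$, which need not be conical. The next definition is modelled on Melrose's {\it b-maps\/} of manifolds with corners \cite{Mel}.

\begin{dfn}
Let $x\in P$, and let $\phi$ be a smooth map from an open neighbourhood of $x$ in $\R^d$ to $\R^d$. We call $\phi$ {\it admissible at\/} $x$ if $\dd\phi_x$ is invertible, and for each $i\in I$ there is a smooth function $u_i>0$ such that
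\begin{equation}
\ell_i'\circ\phi=u_i\,\ell_i\qquad\text{near $x$ in $\R^d$.}
\label{eqb}
\end{equation}
This is an open condition on $x\in P$, and does not depend on the scaling of $\ell_i,\ell_i'$. We call $\phi$ {\it admissible along\/} $K\subseteq P$ if it is defined near $K$ and is admissible at every point of $K$.
\end{dfn}

\begin{lem}
\label{basic}
{\bf(a)} Let $x\in F^\circ$, and let $\phi$ be smooth near $x$. Suppose that $\phi(x)\in F'^\circ$, that \eqref{eqb} holds for all $i\in I_F$, and that $\dd\phi_x$ is injective on vectors parallel to $F$. Then $\phi$ is admissible at $x$.
\smallskip

\noindent{\bf(b)} Let $\phi$ be admissible along a subcomplex $K$. Then $\phi$ maps $F^\circ$ bijectively to $F'^\circ$ for each face $F\subseteq K$. Also $K$ has an open neighbourhood $U$ in $\R^d$ on which \eqref{eqb} holds, such that $\phi:U\to\phi(U)$ is a diffeomorphism.
\end{lem}

\begin{proof}
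For (a), if $i\notin I_F$ then $\ell_i$ and $\ell_i'\circ\phi$ are both positive near $x$, so \eqref{eqb} holds. Suppose $\dd\phi_x(\xi)=0$. Differentiating \eqref{eqb} gives $u_i(x)\,\dd\ell_i(\xi)=0$ for all $i\in I_F$. Thus $\xi$ is parallel to $F$, and so $\xi=0$.

For (b), equation \eqref{eqb} shows that $\phi(F^\circ)\subseteq F'^\circ$ and $\phi(\partial F)\subseteq\partial F'$. So $\phi:F^\circ\to F'^\circ$ is a proper local diffeomorphism, and hence a covering map. Both sets are convex, so it is a bijection. Thus $\phi$ is injective on $K$. A local diffeomorphism which is injective on a compact set is injective on a neighbourhood of it. The local functions $u_i$ are unique by continuity, so they glue.
\end{proof}

The following gluing result is our substitute for collars.

\begin{prop}
\label{glue}
Let $K$ be a subcomplex and $h:K\to\R^d$ a map. Suppose that for each $x\in K$ there is a map $\phi_x$, admissible at $x$, which equals $h$ on a neighbourhood of $x$ in $K$. Then $h$ extends to a map admissible along $K$.
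\end{prop}

\begin{proof}
By compactness there are finitely many open sets $U_k\subseteq\R^d$ covering $K$ and local diffeomorphisms $\phi_k:U_k\to\R^d$, such that $\phi_k=h$ on $U_k\cap K$, and $\ell_i'\circ\phi_k=u_{k,i}\ell_i$ on $U_k$ with $u_{k,i}>0$. Take a subordinate partition of unity $(\chi_k)$ on $\bigcup_kU_k$, and put $\phi=\sum_k\chi_k\phi_k$. Then $\phi|_K=h$. As $\ell_i'$ is affine, \eqref{eqb} holds with $u_i=\sum_k\chi_ku_{k,i}>0$.

Let $F\subseteq K$ be a face and $x\in F^\circ\cap U_k$. Then $\phi=\phi_k$ on $F$ near $x$, so $\phi(x)\in F'^\circ$ and $\dd\phi_x$ is injective on vectors parallel to $F$. Now apply Lemma \ref{basic}(a).
\end{proof}

\section{Extending over the last facet}
\label{s4}

Fix a facet $G=P_0$ of $P$. Write $J=I\setminus\{0\}$ and $B=\bigcup_{j\in J}P_j$. In this section we prove:

\begin{thm}
\label{extend}
If $\phi$ is admissible along $B$, then there is a map admissible along $P$ which equals $\phi$ on a neighbourhood of $B$ in $P$.
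\end{thm}

Extending a map by matching the flows of two vector fields is a standard device, compare Hirsch's theory of smooth regular neighbourhoods \cite{Hir}. Here convexity supplies the vector fields, and ensures that their orbits escape.

\subsection{Sweeping vector fields}

\begin{dfn}
\label{sweep}
Choose $p\in\R^d$ with $\ell_0(p)<0$ and $\ell_j(p)>0$ for all $j\in J$, for instance just outside a point of $G^\circ$. Define $g_j=1-\ell_j/\ell_j(p)$ and $\gamma=\max_{j\in J}g_j$. Then
\[
P=\{\gamma\le 1,\ \ell_0\ge 0\},\qquad B=P\cap\{\gamma=1\},\qquad G=P\cap\{\ell_0=0\},
\]
and $B\cap G=\partial G$. We call a smooth vector field $Y$ {\it sweeping at\/} $x\in P$ if:
\begin{itemize}
\item[(i)] $(Yg_j)(x)<0$ for every $j\in J$ with $g_j(x)=\gamma(x)$; and
\item[(ii)] $(Y\ell_0)(x)<0$ if $x\in G$.
\end{itemize}
This condition is open in $x\in P$, and convex in $Y(x)$.

The radial field $X(x)=p-x$ is sweeping at every point of $P$. Indeed, $X\ell_0=\ell_0(p)<0$ on $G$, and $Xg_j=-g_j$, so it is enough to show that $\gamma>0$ on $P$. If $x\in P$ had $\gamma(x)\le 0$ then the whole ray $x+t(x-p)$, $t\ge 0$, would satisfy $\gamma\le 0$ and $\ell_0\ge 0$. This is impossible as $P$ is bounded.
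\end{dfn}

\begin{lem}
\label{flow}
Let $Y$ be a complete vector field on $\R^d$, with flow $\Psi_t$, which is sweeping at every point of $P$. For $x\in P$, the connected component of $0$ in $\{t:\Psi_t(x)\in P\}$ is a compact interval $[-s(x),e(x)]$. The corresponding orbit segment meets $B$ exactly in its initial point, and meets $G$ exactly in its final point. The function $s:P\to[0,\infty)$ is continuous.
\end{lem}

\begin{proof}
By (i) and compactness there is $c>0$ with $Yg_j\le -c$ on $P\cap\{g_j=\gamma\}$ for all $j$. Suppose $\Psi_{t_0}(x)\in P$. For $t$ near $t_0$, the maximum $\gamma(\Psi_t(x))$ is attained only by indices $j$ which attain it at $t_0$. So $t\mapsto\gamma(\Psi_t(x))$ is strictly decreasing near $t_0$, with one-sided derivatives at most $-c$ at $t_0$. As $\gamma$ is bounded on $P$, the interval is bounded, and it is clearly closed.

Let $b,y$ be the initial and final points of the segment. If $\gamma(b)<1$ then for small $t<0$ we have $\gamma(\Psi_t(b))<1$ and $\ell_0(\Psi_t(b))>0$, using (ii) when $b\in G$. Then $\Psi_t(b)\in P$, a contradiction. So $b\in B$, and all later points have $\gamma<1$. If $\ell_0(y)>0$ then $\Psi_t(y)\in P$ for small $t>0$, since $\gamma$ decreases, again a contradiction. So $y\in G$. No earlier point lies in $G$, as by (ii) the orbit leaves $P$ immediately after meeting $G$.

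Fix $x\in P$ and a small $\epsilon>0$. Then $\gamma(\Psi_{-s(x)-\epsilon}(z))>1$ for $z=x$, and so for all $z\in P$ near $x$. Hence $s(z)<s(x)+\epsilon$. If $s(x)>\epsilon$ then $\gamma(\Psi_{-t}(z))<1$ for all $t\in[0,s(x)-\epsilon]$ when $z=x$, and so for all $z\in P$ near $x$. Hence $s(z)>s(x)-\epsilon$. Thus $s$ is continuous.
\end{proof}

So $P$ is the disjoint union of these segments. Those which reduce to a point are the points of $\partial G$. The others give a bijection between $G^\circ$ and $B\setminus G$, and their interiors fill out $P^\circ$.

\subsection{Proof of Theorem \ref{extend}}

Define $p',\gamma',X'$ for $P'$ and $G'$ as in Definition \ref{sweep}, and let $B'=\bigcup_{j\in J}P_j'$. The flow of $X'$ is $\Phi_t(y)=p'+e^{-t}(y-p')$.
\smallskip

\noindent{\bf Step 1. A sweeping field compatible with $\phi$.} Let $U\supset B$ be as in Lemma \ref{basic}(b), and let $Z=\phi^*X'$ on $U$. If $x\in B$ and $\ell_i(x)=0$, then applying $Z$ to \eqref{eqb} gives
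\[
u_i(x)\,(Z\ell_i)(x)=(X'\ell_i')(\phi(x))=\ell_i'(p').
\]
This is positive for $i\in J$ and negative for $i=0$. At $x\in B$ we have $g_j(x)=\gamma(x)$ if and only if $\ell_j(x)=0$. Therefore $Z$ is sweeping at every point of $B$, and after shrinking $U$, at every point of $U\cap P$.

Choose a smooth $\chi:\R^d\to[0,1]$ with compact support in $U$, equal to $1$ near $B$, and set $Y=\chi Z+(1-\chi)X$. Then $Y$ is sweeping at every point of $P$. It is complete, as it equals $X$ outside a compact set. Let $\Psi_t$ and $s$ be as in Lemma \ref{flow}.
\smallskip

\noindent{\bf Step 2. Matching the flows.} Define $\theta:P\to\R^d$ by
\[
\theta(x)=\Phi_{s(x)}\circ\phi\circ\Psi_{-s(x)}(x).
\]
Fix $x_0\in P$, and write $s_0=s(x_0)$ and $b=\Psi_{-s_0}(x_0)\in B$. Since $Y=\phi^*X'$ near $b$, we have $\phi(\Psi_t(z))=\Phi_t(\phi(z))$ for $(t,z)$ near $(0,b)$. As $s$ is continuous, for $x\in P$ near $x_0$ we may take $z=\Psi_{-s_0}(x)$ and $t=s_0-s(x)$, and we find that
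\begin{equation}
\theta(x)=\Phi_{s_0}\circ\phi\circ\Psi_{-s_0}(x).
\label{eqtheta}
\end{equation}
So near each point, $\theta$ is the restriction to $P$ of a local diffeomorphism taking $Y$ to $X'$. The case $s_0=0$ shows that $\theta=\phi$ near $B$ in $P$.
\smallskip

\noindent{\bf Step 3. The image of $G$.} The map $(y,t)\mapsto\Phi_t(y)$ is a diffeomorphism from $\aff G'\times\R$ onto the open half-space $\{\ell_0'>\ell_0'(p')\}$, which contains $P'$. We use $(y,t)$ as coordinates there. Then
\[
X'=\partial/\partial t,\qquad\ell_0'=(1-e^{-t})\,\ell_0'(p'),\qquad\gamma'=e^{-t}\gamma'(y).
\]
For $y\in G'^\circ$ put $\tau(y)=\log\gamma'(y)<0$. It follows that
\[
P'^\circ=\{(y,t):y\in G'^\circ,\ \tau(y)<t<0\},\qquad B'\setminus G'=\{(y,\tau(y)):y\in G'^\circ\}.
\]
The set $\Omega=\{(y,t):y\in G'^\circ,\ t>\tau(y)\}$ is open, and disjoint from $B'$.

Let $x\in G^\circ$, and let $b\in B\setminus G$ be the initial point of its segment. Then $\phi(b)=(\eta(x),\tau(\eta(x)))$ for a unique $\eta(x)\in G'^\circ$. By Lemmas \ref{basic}(b) and \ref{flow}, the map $\eta:G^\circ\to G'^\circ$ is a bijection. On this segment we have
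\begin{equation}
\theta(\Psi_t(b))=\bigl(\eta(x),\tau(\eta(x))+t\bigr),\qquad 0\le t\le s(x).
\label{eqseg}
\end{equation}
So $\eta$ is the first component of $\theta|_{G^\circ}$, and is smooth. As $Y$ is transverse to $G^\circ$, Step 2 shows that $\theta|_{G^\circ}$ is an immersion transverse to $\partial/\partial t$. Hence $\eta$ is a diffeomorphism.

Thus $\theta(G^\circ)$ is the graph of a smooth function $\delta:G'^\circ\to\R$, with $\delta>\tau$. Outside a compact subset of $G^\circ$ we have $\theta(x)=\phi(x)\in G'$, so $\delta$ has compact support.
\smallskip

\noindent{\bf Step 4. Straightening the image.} The set
\[
C=\{(y,r\delta(y)):y\in\supp\delta,\ 0\le r\le 1\}
\]
is compact and lies in $\Omega$. Choose a smooth function $\beta$ with compact support in $\Omega$ and $\beta|_C=1$. Let $\kappa:\R^d\to\R^d$ be the time one flow of $-\beta\delta\,\partial/\partial t$. Then $\kappa$ is the identity near $B'$. It restricts to an increasing diffeomorphism of each half-line $\{y\}\times(\tau(y),\infty)$, taking $(y,\delta(y))$ to $(y,0)$.

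Set $h=\kappa\circ\theta:P\to\R^d$. Then $h=\phi$ near $B$ in $P$, and \eqref{eqseg} gives $h(G^\circ)\subseteq G'^\circ$ and $h(P^\circ)\subseteq P'^\circ$. We check the hypothesis of Proposition \ref{glue} at each $x\in P$. If $x\in B$ we take $\phi_x=\phi$. Otherwise, by \eqref{eqtheta}, $h$ extends near $x$ to a local diffeomorphism $\phi_x$. If $x\in P^\circ$ this is admissible at $x$ by Lemma \ref{basic}(a).

If $x\in G^\circ$ then $\ell_0'\circ\phi_x$ vanishes on $\aff G$ near $x$, so it equals $u\ell_0$ for a smooth function $u$. We have $u(x)\ne 0$ as $\phi_x$ is a local diffeomorphism, and $u(x)\ge 0$ as $h(P)\subseteq P'$. So Lemma \ref{basic}(a) applies again. Proposition \ref{glue} now completes the proof.\qed

\section{The classification theorem}
\label{s5}

\subsection{Constructing diffeomorphisms}

\begin{prop}
\label{step}
Let $\sigma:P\to P'$ be conical, and let $K\cup F$ be an elementary expansion of a subcomplex $K$. If there is a map $\phi$ admissible along $K$, then there is a map admissible along $K\cup F$.
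\end{prop}

\begin{proof}
Let $G$ be the facet of $F$ which is not in $K$, and write $B=F\cap K$ and $k=\dim F$. Choose a vertex $v$ of $G$, so that $I_F\subset I_G\subseteq I_v$. Replacing $P'$ by $A_v^{-1}(P')$ and $\phi$ by $A_v^{-1}\circ\phi$, and rescaling the $\ell_i'$, we may assume by \eqref{eqA} that
\[
\ell_i'=\ell_i\qquad\text{for all }i\in I_G.
\]
Then $\aff F'=\aff F$ and $\aff G'=\aff G$. Choose affine coordinates $(y,t,z)$ in $\R^{k-1}\times\R\times\R^{d-k}$ with $\aff F=\{z=0\}$ and $\aff G=\{t=0,\ z=0\}$. Then $\ell_i$ is a linear form in $(t,z)$ for $i\in I_G$, and in $z$ alone for $i\in I_F$. For $i\in I_G\setminus I_F$, the restriction of $\ell_i=\ell_i'$ to $\aff F$ is a nonzero multiple of $t$. So we may suppose that $t\ge 0$ on both $F$ and $F'$.

By \eqref{eqb}, $\phi$ maps a neighbourhood of $B$ in $\aff F$ into $\aff F$. Every facet of $F$ has the form $F\cap P_i$, with defining function $\ell_i|_{\aff F}$, and the corresponding facet of $F'$ is $F'\cap P_i'$. Hence $\phi|_{\aff F}$ is admissible along $B$ for the equivalence of $k$-polytopes $F\to F'$. Theorem \ref{extend} gives a map $f$ from a neighbourhood of $F$ in $\aff F$ to $\aff F$, which is admissible along $F$ for this equivalence, with $f=\phi$ near $B$ in $F$.

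Define $h:K\cup F\to\R^d$ by $h|_K=\phi$ and $h|_F=f$. We give a local extension $\phi_x$ of $h$ at each $x\in K\cup F$.
\begin{itemize}
\item[(i)] If $x\in K$, take $\phi_x=\phi$.
\item[(ii)] If $x\in F^\circ$, take $\phi_x(y,t,z)=(f(y,t),z)$. Then $\ell_i'\circ\phi_x=\ell_i$ for $i\in I_F$.
\item[(iii)] If $x\in G^\circ$, then as $f$ is admissible we have $f(y,t)=(f_1(y,t),u(y,t)\,t)$ near $x$, with $u$ smooth and positive. Take
\[
\phi_x(y,t,z)=\bigl(f_1(y,t),\ u(y,t)\,t,\ u(y,t)\,z\bigr).
\]
Then $\ell_i'\circ\phi_x=u\,\ell_i$ for $i\in I_G$.
\end{itemize}
In (ii) and (iii) a neighbourhood of $x$ misses $K$, and $\phi_x$ restricts to $f$ on $\aff F$. So $\phi_x$ extends $h$ near $x$, and it is admissible at $x$ by Lemma \ref{basic}(a). The result follows from Proposition \ref{glue}.
\end{proof}

We can now prove our main result.

\begin{thm}
\label{main}
Let $\sigma:P\to P'$ be a combinatorial equivalence of convex $d$-polytopes. Then the following are equivalent:
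\begin{itemize}
\item[{\bf(a)}] $\sigma$ is induced by a $C^1$ diffeomorphism.
\item[{\bf(b)}] $\sigma$ is conical.
\item[{\bf(c)}] $\sigma$ is induced by a $C^\infty$ diffeomorphism.
\item[{\bf(d)}] $\sigma$ is induced by a rational map $(q_1/q_0,\ldots,q_d/q_0)$, where the $q_k$ are polynomials and $q_0>0$ on $P$, which is a real analytic diffeomorphism between open neighbourhoods of $P$ and $P'$.
\end{itemize}
In particular, two polytopes are diffeomorphic if and only if there is a conical combinatorial equivalence between them.
\end{thm}

\begin{proof}
Clearly (d)$\Rightarrow$(c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is Proposition \ref{easy}. Assume (b). By Lemma \ref{expand} some vertex $v$ expands to $P$. The map $A_v$ takes $v$ to $v'$, and is admissible at $v$ by Lemma \ref{basic}(a). Applying Proposition \ref{step} repeatedly gives a map $\phi$ admissible along $P$. By Lemma \ref{basic}(b), this proves (c).

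For (d), let $U\supset P$ be as in Lemma \ref{basic}(b). Consider the homogeneous linear system, with coefficients in $\R[x_1,\ldots,x_d]$,
\begin{equation}
\lambda_i'(q_0,q_1,\ldots,q_d)=r_i\,\ell_i,\qquad i\in I,
\label{eqsys}
\end{equation}
for unknown functions $q_0,\ldots,q_d$ and $(r_i)_{i\in I}$. By \eqref{eqb}, it has the smooth solution $\mathbf s=(1,\phi_1,\ldots,\phi_d,(u_i)_{i\in I})$ on $U$. Let $\mathbf s_1,\ldots,\mathbf s_N$ generate the module of polynomial solutions.

By Malgrange \cite[Ch.~VI, Cor.~1.12]{Mal}, the ring of germs of smooth functions at a point of $\R^d$ is flat over the ring of real analytic germs. The latter is flat over $\R[x_1,\ldots,x_d]$. So near each point of $U$, $\mathbf s$ is a linear combination of the $\mathbf s_k$ with smooth coefficients. Using a partition of unity, we may write $\mathbf s=\sum_kc_k\mathbf s_k$ with $c_k\in C^\infty(U)$.

Approximate the $c_k$ in the $C^1$ norm on $P$ by polynomials. This gives a polynomial solution $(q_0,\ldots,q_d,(r_i))$ of \eqref{eqsys} which is as close to $\mathbf s$ as we like in this norm. We may thus assume that at every point of $P$ we have $q_0>0$ and $r_i>0$, and that $\psi=(q_1/q_0,\ldots,q_d/q_0)$ has invertible derivative there. Since $\ell_i'\circ\psi=(r_i/q_0)\,\ell_i$, the map $\psi$ is admissible along $P$. Now (d) follows from Lemma \ref{basic}(b) and the analytic inverse function theorem. The last sentence of the theorem follows using Proposition \ref{easy}.
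\end{proof}

\subsection{When does the face lattice determine the smooth structure?}

\begin{cor}
\label{flex}
{\bf(a)} If every vertex of a $d$-polytope $P$ lies in at most $d+1$ facets, then every combinatorial equivalence $P\to P'$ is induced by a diffeomorphism.
\smallskip

\noindent{\bf(b)} Let $P$ be a $3$-polytope. The polytopes combinatorially equivalent to $P$ form one diffeomorphism class if every vertex of $P$ has degree at most $4$, and uncountably many classes otherwise.
\end{cor}

\begin{proof}
For (a), we verify Definition \ref{conical}(b) at each vertex $v$, by a standard argument as in \cite[\S 6.1]{Gru}. If $|I_v|=d$ there are no relations to compare. If $|I_v|=d+1$ there is one relation $\sum_{i\in I_v}c_i\ell_i=0$ up to scale, and the forms $\dd\ell_i$ identify $T_vP$ with $\{\zeta\in[0,\infty)^{I_v}:\sum c_i\zeta_i=0\}$. This cone contains a point with all $\zeta_i>0$, so both of the sets $I^\pm=\{i:\pm c_i>0\}$ are nonempty.

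A subset of $I_v$ equals $I_F$ for some face $F\ni v$ if and only if it is the zero set of a point $\zeta$ of this cone. This happens exactly when it contains both or neither of $I^+,I^-$. So $I^+$ and $I^-$ are the minimal subsets of $I_v$ which are not of the form $I_F$, and the pair $\{I^+,I^-\}$ is determined by the face poset. Hence we may choose the relation $\sum c_i'\ell_i'=0$ at $v'$ so that $c_i'$ has the same sign as $c_i$ for each $i$. Take $a_{v,i}=c_i/c_i'$ if $c_i\ne 0$, and $a_{v,i}=1$ otherwise.

The first case of (b) follows from (a). Suppose $v$ has degree $k\ge 5$. Barnette and Gr\"unbaum \cite{BaGr} show that the shape of one facet of a $3$-polytope can be prescribed arbitrarily within its combinatorial type. Applying this to a polar of $P$, we see that every projective class of convex $k$-gons is the vertex figure at $v$ of a polytope combinatorially equivalent to $P$. There are uncountably many such classes. By Proposition \ref{easy}, each diffeomorphism class of polytopes accounts for only finitely many of them.
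\end{proof}

\section{Rigidity and moduli}
\label{s6}

Throughout this section $d\ge 3$.

\subsection{Normalizing a conical equivalence}

\begin{dfn}
Define $W(P)\subseteq\R^I$ to be the space of all $h=(h_i)_{i\in I}$ such that $\sum_{i\in I_v}c_ih_i=0$ for every vertex $v$ and every relation $\sum_{i\in I_v}c_i\ell_i=0$. Then $V(P)\subseteq W(P)$.

Let $\sigma:P\to P'$ be a combinatorial equivalence, and fix the $\ell_i$. We call a choice of the $\ell_i'$ {\it normalized\/} if for every vertex $v$, the families $(\ell_i)_{i\in I_v}$ and $(\ell_i')_{i\in I_v}$ satisfy the same linear relations. In this case $\sigma$ is conical, and $W(P')=W(P)$.

We call a face $F$ {\it irreducible\/} if there is no partition of $I_F$ into two nonempty sets such that $L_F$ is the direct sum of the spans of the corresponding $\ell_i$. That is, the cone transverse to $F$ is not a product.
\end{dfn}

\begin{lem}
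\label{irred}
{\bf(a)} Let $F$ be irreducible. If a linear map $L_F\to L_F$ takes $\ell_i$ to $c_i\ell_i$ for each $i\in I_F$, then all the $c_i$ are equal. Hence if \eqref{eqA} holds, and $i,j\in I_F$, then $a_{v,j}/a_{v,i}$ is the same for all vertices $v$ of $F$.
\smallskip

\noindent{\bf(b)} A face of dimension $d-3$ which lies in at least four facets is irreducible.
\end{lem}

\begin{proof}
The first part of (a) holds since the sum of distinct eigenspaces is direct. If $v,w$ are vertices of $F$, then pullback by $A_v$ and by $A_w$ gives two isomorphisms $L_{F'}\to L_F$. Composing the first with the inverse of the second takes $\ell_i$ to $(a_{v,i}/a_{w,i})\ell_i$. So $a_{v,i}/a_{w,i}$ is independent of $i\in I_F$, which proves the second part.

In (b), the $\ell_i$ for $i\in I_F$ generate the distinct extreme rays of a pointed $3$-dimensional cone, so any three of them are linearly independent. A splitting of $L_F$ would have summands of dimensions $1$ and $2$, and this would force $|I_F|\le 3$.
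\end{proof}

\begin{lem}
\label{normalize}
Let $\sigma:P\to P'$ be conical, with constants $a_{v,i}$ as in \eqref{eqA}. Let $S$ be a set of vertices which contains every non-simple vertex, and meets every face of dimension $d-3$. Suppose that for each ridge $P_i\cap P_j$, the ratio $a_{v,j}/a_{v,i}$ is the same for all $v\in S\cap P_i\cap P_j$. Then there is a normalized choice of the $\ell_i'$.
\end{lem}

\begin{proof}
The boundary of a polar polytope of $P$ is a cell decomposition of a $(d-1)$-sphere. Its cells of dimension $0,1,2$ correspond to the facets, ridges and $(d-3)$-faces of $P$. Define a cellular $1$-cochain by $\rho(i,j)=\log a_{v,j}-\log a_{v,i}$, for any $v\in S\cap P_i\cap P_j$. Around the $2$-cell of a $(d-3)$-face $F$ we can use a single $v\in S\cap F$, so $\rho$ is a cocycle.

Since $d\ge 3$, it is a coboundary. So there are $b_i>0$ with $\rho(i,j)=\log b_j-\log b_i$. Replace $\ell_i'$ by $\ell_i'/b_i$, which replaces $a_{v,i}$ by $a_{v,i}/b_i$. Any two facets through a vertex $v$ are joined by a chain of facets in which consecutive ones meet in a ridge through $v$. So for $v\in S$ the new $a_{v,i}$ are independent of $i$, and the relations at $v$ and $v'$ agree. For $v\notin S$ there are no relations.
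\end{proof}

\subsection{Simplicial polytopes}

The next lemma is a form of the classical fact that polytopes with triangular $2$-faces are Minkowski indecomposable, see Shephard \cite{She} and \cite[\S 15.1]{Gru}.

\begin{lem}
\label{triangles}
If every $2$-face of $P$ is a triangle then $W(P)=V(P)$.
\end{lem}

\begin{proof}
Let $h\in W(P)$. The $\ell_i$ for $i\in I_v$ vanish at $v$, so they satisfy the same relations as the $\dd\ell_i$. Hence there is $\xi_v\in\R^d$ with $h_i=\dd\ell_i(\xi_v)$ for all $i\in I_v$. If $e=[v,w]$ is an edge then $\dd\ell_i(\xi_v-\xi_w)=0$ for all $i\in I_e$, so $\xi_v-\xi_w=t_e(v-w)$ for some $t_e\in\R$.

Summing around a triangle shows that its three edges have the same $t_e$. The graphs of $P$ and of its vertex figures are connected, so all the $t_e$ equal some $t$, and $\xi=\xi_v-tv$ is independent of $v$. Given $i\in I$, choose a vertex $v\in P_i$. Then
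\[
h_i=\dd\ell_i(\xi)+t\,\dd\ell_i(v)=\dd\ell_i(\xi)-t\,\ell_i(0)=\lambda_i(-t,\xi).
\]
Thus $h\in V(P)$.
\end{proof}

\begin{thm}
\label{rigid}
Let $P$ be a simplicial polytope of dimension $d\ge 4$. A combinatorial equivalence $\sigma:P\to P'$ is induced by a diffeomorphism if and only if it is projective. Hence a polytope is diffeomorphic to $P$ if and only if it is projectively equivalent to $P$.
\end{thm}

\begin{proof}
Projective transformations are diffeomorphisms, so we must show that a conical $\sigma$ is projective. This is clear if $P$ is a simplex, so suppose it is not. We identify proper faces with their sets of vertices. Let $S$ be the set of non-simple vertices. We will verify the hypotheses of Lemma \ref{normalize}, using the following observation:
\begin{itemize}
\item[$(*)$] A vertex $v$ is simple if and only if it lies in a set $T$ of $d+1$ vertices such that $T\setminus\{u\}$ is a facet for every $u\in T\setminus\{v\}$. The neighbours of $v$ are then the elements of $T\setminus\{v\}$.
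\end{itemize}
Indeed, if $v$ is simple we take $T$ to consist of $v$ and its $d$ neighbours. Conversely, given $T$, each ridge through $v$ in one of these $d$ facets lies in two of them. As the facets through $v$ are connected by ridges through $v$, there are no others.

First we show that no two simple vertices $v,w$ are adjacent. Suppose they are, and take $T$ as in $(*)$ for $v$, so that $w\in T$. Any two elements of $T$ lie in a common facet, and so are adjacent. Hence the $d$ neighbours of $w$ are the elements of $T\setminus\{w\}$. By $(*)$ for $v$ and $w$, every $d$-element subset of $T$ is a facet. Then $P$ is a simplex, a contradiction. Every face of dimension $d-3\ge 1$ contains an edge, and so it meets $S$.

Next let $E=P_i\cap P_j$ be a ridge, with $P_i=E\cup\{p\}$ and $P_j=E\cup\{q\}$. For $v\in E$ write $\rho_v=a_{v,j}/a_{v,i}$. Call $u\in E$ {\it good\/} if the $(d-3)$-face $E\setminus\{u\}$ lies in at least four facets. By Lemma \ref{irred},
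\begin{equation}
\text{if $u$ is good then $\rho_v$ is the same for all $v\in E\setminus\{u\}$.}
\label{eqgood}
\end{equation}
If $u$ is not good then $E\setminus\{u\}$ lies in exactly three facets. Two of them are $P_i,P_j$, and the third must be $(E\setminus\{u\})\cup\{p,q\}$. Applying $(*)$ with $T=E\cup\{p,q\}$, we deduce that for each $v\in S\cap E$ there is a good $u\ne v$.

Let $v,w\in S\cap E$ be distinct. If there is a good $u\notin\{v,w\}$, then $\rho_v=\rho_w$ by \eqref{eqgood}. Otherwise the last paragraph shows that both $v$ and $w$ are good. As $|E|=d-1\ge 3$ there is a third vertex $z\in E$, and \eqref{eqgood} gives $\rho_v=\rho_z=\rho_w$.

So Lemma \ref{normalize} gives a normalized choice of the $\ell_i'$. By Lemma \ref{triangles} for $P$ and $P'$ we then have $V(P)=W(P)=W(P')=V(P')$, and $\sigma$ is projective.
\end{proof}

\begin{ex}
{\bf(a)} The hypothesis $d\ge 4$ is necessary. Small perturbations of the vertices of a regular octahedron form a family of dimension $18$, and the projective group has dimension $15$. But all these octahedra are diffeomorphic by Corollary \ref{flex}. Pentagons give counterexamples for $d=2$.
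\smallskip

\noindent{\bf(b)} Let $P$ be simplicial with $d\ge 4$ and $n\ge d+3$ vertices. Small perturbations of its vertices preserve its combinatorial type, and form a family of dimension $nd>d(d+2)$. So this combinatorial type contains uncountably many diffeomorphism types.
\end{ex}

Suppose $Q$ is a polytope with $0\in Q^\circ$ and vertices $y_i$, $i\in I$. For its polar $P$ we may take $\ell_i=1-\langle y_i,\cdot\,\rangle$. Then the sets $I_v$ index the vertices of the facets of $Q$, and linear relations among the $\ell_i$ are affine dependences among the $y_i$. So the proof of Theorem \ref{rigid} yields a projective analogue of Cauchy's rigidity theorem. For related questions in dimension $3$, see Alexandrov \cite[\S 5]{Ale}.

\begin{cor}
If a combinatorial equivalence of simple polytopes of dimension at least $4$ is projective on every facet, then it is projective.
\end{cor}

\subsection{Polytopes with irreducible edges}

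\begin{dfn}
Consider pairs $(P',\sigma')$, where $\sigma':P\to P'$ is a combinatorial equivalence induced by a diffeomorphism. Identify $(P',\sigma')$ with $(P'',\sigma'')$ if $\sigma''\circ\sigma'^{-1}$ is projective. Write $\mathcal M(P)$ for the set of equivalence classes.
\end{dfn}

Theorem \ref{rigid} says that $\mathcal M(P)$ is a point if $P$ is simplicial and $d\ge 4$.

\begin{thm}
\label{moduli}
Suppose $d\ge 3$ and every edge of $P$ is irreducible. Then every pair $(P',\sigma')$ has a normalized choice of the $\ell_i'$, and $(P',\sigma')\mapsto V(P')$ identifies $\mathcal M(P)$ with a nonempty open subset of the Grassmannian $\Gr(d+1,W(P))$. Thus $\mathcal M(P)$ is a manifold of dimension $(d+1)(\dim W(P)-d-1)$, and it is a point if and only if $W(P)=V(P)$.
\end{thm}

\begin{proof}
By Proposition \ref{easy}, $\sigma'$ is conical. The graph of each ridge is connected, so Lemma \ref{irred}(a) for its edges shows that Lemma \ref{normalize} applies, with $S$ the set of all vertices. For a normalized choice we have $V(P')\subseteq W(P')=W(P)$, and the edges of $P'$ are irreducible.

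If $(\ell_i')$ and $(b_i\ell_i')$ are both normalized, then $b_i$ is constant on $I_e$ for each edge $e$, by Lemma \ref{irred}(a). Every ridge contains an edge, so all the $b_i$ are equal. Thus $V(P')$ does not depend on the normalized choice. If $\sigma''\circ\sigma'^{-1}$ is projective then we can choose the $\ell_i''$ with $V(P'')=V(P')$, and this choice is normalized. Conversely, $V(P'')=V(P')$ implies that $\sigma''\circ\sigma'^{-1}$ is projective. So our map is well defined and injective.

To show that its image is open, let $V\in\Gr(d+1,W(P))$ be close to $V(P')$. Choose an isomorphism $(\lambda_i'')_{i\in I}:\R^{d+1}\to V$ close to $(\lambda_i')_{i\in I}$, and set $\ell_i''(x)=\lambda_i''(1,x)$. Then $P''=\{x:\ell_i''(x)\ge 0,\ i\in I\}$ is bounded and has nonempty interior.

Let $v$ be a vertex of $P$. As $V\subseteq W(P)$, the family $(\ell_i'')_{i\in I_v}$ satisfies all the relations of $(\ell_i)_{i\in I_v}$. By continuity the $\dd\ell_i''$ for $i\in I_v$ have rank $d$. Hence there are no further relations, and these $\ell_i''$ have a unique common zero $v''$. It is close to $v'$, so $\ell_j''(v'')>0$ for $j\notin I_v$. Thus $v''$ is a vertex of $P''$, and $T_{v''}P''\cong T_vP$ compatibly with the labelling of facets.

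Each edge of $P''$ at $v''$ is therefore cut out by $(\ell_i'')_{i\in I_e}$ for an edge $e=[v,w]$ of $P$, and its other end is $w''$. The graph of $P''$ is connected, so the $v''$ are all its vertices. Hence $P$ and $P''$ have the same vertex--facet incidences. This gives a combinatorial equivalence $\sigma'':P\to P''$ for which the $\ell_i''$ are normalized. It is induced by a diffeomorphism by Theorem \ref{main}, and $V(P'')=V$.
\end{proof}

\begin{rem}
The space $W(P)$ parametrizes small parallel displacements of the facets which preserve the normal fan of $P$, and $V(P)$ corresponds to translations and dilations. By McMullen \cite{McM} and Meyer \cite{Mey}, $W(P)=V(P)$ if and only if $P$ is {\it Minkowski indecomposable}, that is, each Minkowski summand of $P$ is a translate of $tP$ for some $t\ge 0$.
\end{rem}

\begin{ex}
For each $n\ge 4$, Joswig and Ziegler \cite{JoZi} construct a combinatorial $n$-cube $C\subset\R^n$ and a linear projection onto a cubical $4$-polytope $Q$, which identifies the graph of $C$ with that of $Q$. Let $P$ be a polar of $Q$. The $2$-faces of $Q$ are quadrilaterals, so the edges of $P$ are irreducible by Lemma \ref{irred}(b).

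The preimage in $C$ of a facet of $Q$ is a face with eight vertices. So it has dimension $3$, and projects isomorphically. Hence the values of any affine function on $\R^n$ at the vertices of $C$ give an element of $W(P)$. Thus $\dim W(P)\ge n+1$, and $\dim\mathcal M(P)\ge 5(n-4)$.
\end{ex}

\section{Further generalizations}
\label{s7}

\subsection{Subcomplexes and function algebras}

The proof of Proposition \ref{step} uses \eqref{eqA} only at a vertex of $K\cup F$. So suppose that some vertex expands to a subcomplex $K$ of $P$, and that \eqref{eqA} holds at the vertices of $K$. Then there is a map admissible along $K$. By Lemma \ref{basic}(b), $K$ and $\sigma(K)$ have diffeomorphic neighbourhoods in $P$ and $P'$, even if $\sigma$ is not conical elsewhere.

Our results also classify the $\R$-algebras $C^\infty(P)$. As $P$ is compact, every $\R$-algebra morphism $C^\infty(P)\to\R$ is evaluation at a point. So an isomorphism $C^\infty(P')\to C^\infty(P)$ is composition with a bijection $P\to P'$. Applying it and its inverse to the coordinate functions shows that this bijection is a diffeomorphism. In particular, a simplicial polytope of dimension at least $4$ is determined up to projective equivalence by the abstract algebra $C^\infty(P)$.

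\subsection{Open questions}

We do not settle the following.
\begin{itemize}
\item[(a)] For which simplicial $3$-polytopes $P$ is $\mathcal M(P)$ a point? Theorem \ref{main} reduces this to a question about the cross-ratios of the vertex figures.
\item[(b)] Which compact locally polyhedral manifolds, in the sense of Gl\"ockner \cite[Rem.~5.8]{Glo}, are diffeomorphic to polytopes? Convexity is used in Definition \ref{sweep} and Lemma \ref{expand}, and Davis \cite[Th.~1.4]{Dav} shows that contractibility of the faces is not enough for the face poset to determine a manifold with corners.
\item[(c)] A rational polytope has a second smooth structure, as the nonnegative part of a toric variety. This is a manifold with generalized corners in the sense of Joyce \cite{Joy}. Does the analogue of Theorem \ref{main} hold for it, with integral linear isomorphisms of tangent cones?
\end{itemize}

\end{document}
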